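\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Convergence of the Chandezon method for diffraction gratings of arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper proves the convergence of Chandezon's coordinate-transformation method (the ``C method''), a standard solver for diffraction gratings since 1980. The method expands the field in approximate eigenmodes of Maxwell's equations, written in coordinates that flatten the grating. The exact eigenmodes are Rayleigh plane waves, whose series generally diverges in deep grooves, so convergence cannot be deduced from that of the modes. We show that the method nevertheless converges for singly and doubly periodic Lipschitz profiles of any depth, with any number of conformal coatings, whenever the diffraction problem has at most one solution. Dielectrics, absorbing metals and perfect conductors are allowed. The convergence is exponential for analytic profiles, and the estimates are uniform across Wood anomalies. For singly periodic $C^1$ profiles, the Li--Chandezon version of the method also converges for lossless metals, at every permittivity contrast other than $-1$. Finally, we prove that when the Rayleigh hypothesis fails, the sum of the modal amplitudes tends to infinity even though the computed field converges.

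\medskip
\noindent\textbf{Keywords}: diffraction grating, Chandezon method, Maxwell equations, Rayleigh hypothesis, Wood anomaly, Fourier factorization, negative permittivity
\end{abstract}

\section{Introduction}

This work gives a convergence theory for the C method. The method was introduced for perfectly conducting gratings by Chandezon, Maystre and Raoult~\cite{CMR}. It was later extended to coated gratings~\cite{CDCM}, to profiles with edges~\cite{LC} and to crossed gratings~\cite{Granet,Harris}; see~\cite{LCGP} for an exposition. Given a profile $z=a(x)$, one sets $u=z-a(x)$, which makes the interfaces flat and the coefficients in each medium independent of $u$. Truncating Fourier series in $x$ then leaves a matrix eigenvalue problem in each medium. The decaying eigenmodes are kept, the propagating ones are replaced by exact plane waves, and the amplitudes are found by matching at the interfaces.

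The success of this procedure for deep gratings calls for an explanation. Before truncation the eigenmodes are, up to polarization factors, the functions
\begin{equation}\label{modes}
 e^{i\alpha_m\cdot x\pm i\gamma_m a(x)}\,e^{\pm i\gamma_m u},
\end{equation}
that is, the Rayleigh plane waves in the new coordinates. Expanding the exact field in exact modes down to the interface is therefore the same as assuming the Rayleigh hypothesis, a point discussed by Tishchenko and Shcherbakov~\cite{TS}. That hypothesis is false in general. For a perfectly conducting sinusoid it fails once the maximum slope exceeds about $0.448$~\cite{PC,Millar}. The C method is routinely used far beyond this limit.

We know of no earlier proof that the method converges, even for a sinusoid. Li~\cite{Li} studied the legitimacy of truncating the eigenvalue problems of modal methods, but in view of~\eqref{modes} convergence of individual modes does not settle the question. The closest results are those of Civiletti, Lakhtakia and Monk for scalar problems under non-trapping conditions. They concern the coupled-wave method~\cite{CLM1,CLM2} and a hybrid of that method with a change of coordinates~\cite{CLM3}. In those schemes the coefficients vary only in a bounded layer, and the radiation condition is imposed exactly on each retained harmonic. In the C method the truncation perturbs the equations all the way to infinity, and the radiation condition is itself defined by the spectrum of a large non-normal matrix.

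Our main result, Theorem~\ref{main}, applies to the full Maxwell system and to every Lipschitz profile. It shows that the matching equations are uniquely solvable for large truncation order, and it bounds the error by Fourier tails of the exact solution. It requires uniqueness for the diffraction problem, which is automatic if one of the media absorbs. An extra hypothesis is needed only where a lossless metal touches a lossless dielectric. We treat that case for singly periodic $C^1$ profiles, by observing that the factorization rule of~\cite{LC} preserves the Cauchy--Riemann factorization of the Laplacian exactly.

The proof never expands the exact solution in modes. The finitely many propagating and grazing orders are removed and carried as plane waves with separate amplitudes, and the remainder is estimated as a whole in an exponentially weighted norm. This is the method of detached asymptotics for elliptic problems in cylinders~\cite{NP}; grazing orders are likewise carried as separate plane waves in the Green functions of~\cite{BD,BSTV}. We combine it with a discrete compactness argument of the kind introduced by Kikuchi~\cite{Kikuchi}. Our use of specially built test functions for sign-changing coefficients is in the spirit of $T$-coercivity~\cite{BCC}.

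All statements refer to exact arithmetic, and the constants, which depend on the profile, are not explicit. For crossed gratings we analyze the truncated first-order Maxwell system; variants that first reduce it to a scalar eigenvalue problem are not considered. Lossless metals with edges or with two periods also remain outside the theory.

Section~\ref{prelim} defines the problem and the method. Section~\ref{conv} proves compactness, locates the discrete eigenvalues and establishes convergence. Section~\ref{rayleigh} relates the modal amplitudes to the Rayleigh hypothesis, and Appendix~\ref{app} deals with uniqueness and with perfect conductors.

\section{Preliminaries}\label{prelim}

Let $d\in\{1,2\}$, let $Q=\RR^d/\Lambda$ be a period cell, and let $e^{im\cdot x}$, $m\in\Lambda^*$, be its characters. We write $(x,z)\in\RR^2\times\RR$. If $d=1$, functions on $Q$ do not depend on $x_2$ and $\Lambda^*$ lies on the first axis. The symbols $\ip\cdot\cdot$ and $\|\cdot\|$ refer to $L^2(Q)$ with normalized measure, the product being linear in its first argument. For an interval $J$, the norm of $L^2(Q\times J)$ is $\|\cdot\|_J$.

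The profile $a:Q\to\RR$ is Lipschitz. The permittivity is $\eps(z-a(x))$, where $\eps(u)$ is constant between interfaces $0=u_0<\dots<u_\ell=h$ ($\ell\ge0$), equals $\eps^+>0$ for $u>h$, and equals $\eps^-$ for $u<0$. All its values are nonzero and have nonnegative imaginary part. For $k>0$ and $\alpha\in\RR^2$ we consider locally square integrable solutions of
\begin{equation}\label{maxwell}
 \operatorname{curl}\mathbf E=ik\mathbf H,\qquad \operatorname{curl}\mathbf H=-ik\eps\mathbf E
\end{equation}
such that $e^{-i\alpha\cdot x}(\mathbf E,\mathbf H)$ is a function on $Q\times\RR$. Put $\alpha_m=\alpha+m$ and $\gamma_m^\pm=(k^2\eps^\pm-|\alpha_m|^2)^{1/2}$, with nonnegative real and imaginary parts. The outgoing Rayleigh waves above ($+$) and below ($-$) the grating are
\begin{equation}\label{planewave}
 (p,\;k^{-1}\kappa\times p)\,e^{i\kappa\cdot(x,z)},\qquad \kappa=(\alpha_m,\pm\gamma_m^\pm),\quad \kappa\cdot p=0 .
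\end{equation}
For each order they form a two-dimensional space. This includes the case $\gamma_m^\pm=0$ of a Wood anomaly. The incident wave has the same form, with $\kappa=(\alpha,-\gamma_0^+)$, $\gamma_0^+>0$ and $|p|=1$. In the \emph{diffraction problem}, the total field minus the incident wave must be a series of outgoing waves for $z>h+\max a$, and the total field must be such a series for $z<\min a$.

Let $\dot a=(\partial_1a,\partial_2a)$ and define
\[
 Bv=(v_1-\dot a_1v_3,\;v_2-\dot a_2v_3,\;v_3),\qquad g=B^TB,\qquad \nabla=(\partial_1,\partial_2,\partial_u)+i(\alpha,0).
\]
The covariant form of a field is $F=(E,H)$, where $E(x,u)=e^{-i\alpha\cdot x}B^{-1}\mathbf E(x,u+a(x))$ and likewise for $H$. By the transformation law for the curl under bi-Lipschitz maps, \eqref{maxwell} is equivalent to
\begin{equation}\label{L}
 \LL F:=(\nabla\times H+ik\eps gE,\;\nabla\times E-ikgH)=0 .
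\end{equation}

\paragraph{Truncation.} Let $I_N\subset\Lambda^*$ be a finite set containing all $m$ with $|m|\le N$. Let $X_N$ be the span of the corresponding characters, $P_N$ the orthogonal projection onto $X_N$, and $[b]=P_NbP_N$. With
\[
 q=1+|\dot a|^2,\qquad r=I-\dot a\dot a^T/q,\qquad Lv=\big(v_1,\;v_2,\;v_3-(\dot a_1v_1+\dot a_2v_2)/q\big),
\]
we also have $g=L^T\operatorname{diag}(r,q)L$. We allow three rules for replacing $g$ by an operator on $X_N^3$:
\begin{equation}\label{rules}
 g_N=[L]^*\operatorname{diag}\big([r],[1/q]^{-1}\big)[L],\qquad g_N=[B]^*[B],\qquad g_N=[g].
\end{equation}
For $d=1$ the first gives the original equations~\cite{CMR,CDCM}, built on the Fourier coefficients of $1/q$ and $\dot a/q$. The second is the \emph{Li--Chandezon rule}~\cite{LC,LCGP}, and the third is plain Galerkin truncation.

The matrices $[B]$ and $[L]$ are block triangular with identity diagonal. Hence in each case $g_N$ is Hermitian and $C^{-1}\le g_N\le C$, uniformly in $N$. The defect $\Delta_N=P_Ng-g_NP_N$ satisfies
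\begin{equation}\label{defect}
 \|\Delta_Nv\|\le C\sum_{b\in\mathcal B}\|(I-P_N)bv\|,\qquad \mathcal B=\{I,\;B,\;L,\;\operatorname{diag}(r,q)L\}.
\end{equation}
This follows by telescoping the products in~\eqref{rules} and using
\[
 P_Nb-[b]P_N=P_Nb(I-P_N),\qquad P_Nq-[1/q]^{-1}P_N=-[1/q]^{-1}P_Nq^{-1}(I-P_N)q .
\]
In particular, $g_NP_N\to g$ strongly. Let $\LL_N$ be the operator~\eqref{L} with $g_N$ in place of $g$, acting on $X_N^6$-valued functions of $u$. Then
\begin{equation}\label{commute}
 \LL_NP_NF=P_N\LL F-\tilde\Delta_NF,\qquad \tilde\Delta_NF=ik(\eps\Delta_NE,\,-\Delta_NH).
\end{equation}
Where $\eps$ is constant, the third components of the equations $\LL_NF=0$ determine $E_3$ and $H_3$ from the tangential part $\Psi=(E_1,E_2,H_1,H_2)$. The other components become $\Psi'=iM_N(\eps)\Psi$, with a matrix $M_N(\eps)$ of size $4|I_N|$.

\paragraph{The method.} Fix $\tau>0$ different from all the numbers $\im\gamma_m^\pm$, and let $U^\pm$ be the finite set of orders with $\im\gamma_m^\pm<\tau$. Given amplitudes $c=(p_m^\pm)_{m\in U^\pm}$, let $R(c)$ be the covariant form of the sum of the corresponding waves~\eqref{planewave}. Here the $+$ waves are used for $u>h$, the $-$ waves for $u<0$, and $R(c)=0$ in between. Let $R^{inc}$ be the covariant incident wave for $u>h$, and zero for $u<h$. The C method seeks
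\begin{equation}\label{ansatz}
 F_N=P_N\big(R^{inc}+R(c_N)\big)+Y_N
\end{equation}
subject to the following conditions:
\begin{enumerate}
\item[(i)] $\LL_NY_N=0$ away from the interfaces.
\item[(ii)] For $u>h$, $Y_N$ is built from generalized eigenvectors of $M_N(\eps^+)$ whose eigenvalues $\rho$ satisfy $\im\rho>\tau$. For $u<0$ it is built from those of $M_N(\eps^-)$ with $\im\rho<-\tau$.
\item[(iii)] The tangential part of $F_N$ is continuous at each interface.
\end{enumerate}
For small $\tau$ and away from Wood anomalies, (ii) is the usual rule of keeping all decaying modes; see Remark~\ref{classical}. An exact solution decomposes in the same way as $F=R^{inc}+R(c)+Y$, where $c$ lists its Rayleigh amplitudes of orders in $U^\pm$ and
\[
 \|Y\|_\tau:=\|e^{\tau|u|}Y\|_\RR<\infty .
\]

\paragraph{Hypotheses.} Let $\theta$ stand for $k$, $\alpha$ and the values of $\eps$. We fix $\theta=\theta_0$, choose $\tau$ for it, and assume the following at $\theta_0$.
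\begin{enumerate}
\item[(H1)] The diffraction problem without an incident wave has only the zero solution.
\item[(H2)] At each interface the adjacent permittivities $\eps',\eps''$ satisfy either
(a) $\eps'/\eps''\notin(-\infty,0)$; or
(b) $\eps'+\eps''\ne0$, $d=1$, $a\in C^1$, and the Li--Chandezon rule is used.
\end{enumerate}
Condition (a) fails only if $\eps'$ and $\eps''$ are real and of opposite signs. The sets $U^\pm$ are constant for $\theta$ near $\theta_0$, even when $\theta_0$ is a Wood anomaly.

We say that a statement holds \emph{eventually} if it holds, with fixed constants, for all large $N$ and all $\theta$ in a fixed neighborhood of $\theta_0$. Such statements will be proved by contradiction along sequences $N_n\to\infty$, $\theta_n\to\theta_0$. The subscript $n$ refers to $(N_n,\theta_n)$, and $\nabla$ acts on the $n$-th term of a sequence with the Bloch vector of $\theta_n$.

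\section{Stability and convergence}\label{conv}

\subsection{Compactness for the truncated Maxwell system}

Lemma~\ref{compact} below states that bounded sequences of approximate solutions have strongly convergent subsequences. The curl controls everything except gradients, so we begin with those. This is the only step that uses (H2).

\begin{Lemma}\label{static}
Let $J$ be a bounded open interval containing at most one interface, and put $b_n(\varphi,\psi)=\int_J\eps_n\ip{g_n\nabla\varphi}{\nabla\psi}\,du$. Let $\varphi_n$ be $X_n$-valued, vanish outside a fixed compact subinterval of $J$, and tend weakly to zero in $H^1(Q\times J)$. Suppose that $b_n(\varphi_n,\psi_n)\to0$ for every $X_n$-valued sequence $\psi_n$ that is bounded in $H^1(Q\times J)$. Then $\varphi_n\to0$ in $H^1(Q\times J)$.
\end{Lemma}

\begin{proof}
By Rellich's theorem, $\|\varphi_n\|_J\to0$. If $J$ contains no interface, or if (H2a) holds, there is a number $\vartheta$ with $\re(\vartheta\eps_n)\ge1$ on $J$ for large $n$. The choice $\psi_n=\varphi_n$ then gives the result.

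Assume (H2b), and translate $u$ so that the interface is at $u=0$. Let $iD$ be the first component of $\nabla$ and let $A=[\dot a_1]$; both $D$ and $A$ are Hermitian. Primes on functions denote $\partial_u$. The second component of $\nabla$ is a bounded multiplier. Thus, up to terms that tend to zero, $b_n(\varphi_n,\psi_n)$ is the integral of $\eps_n\,\mathfrak q(\varphi_n,\psi_n)$, where
\[
 \mathfrak q(\varphi,\psi)=\ip{iD\varphi-A\varphi'}{iD\psi-A\psi'}+\ip{\varphi'}{\psi'} .
\]
For $s=\pm1$ put $T_s\varphi=iD\varphi-(A-is)\varphi'$. Expanding $\ip{T_s\varphi}{T_s\psi}$, the cross terms containing $A$ cancel, and we get the exact identity
\begin{equation}\label{CR}
 \mathfrak q(\varphi,\psi)=\ip{T_s\varphi}{T_s\psi}-s\frac{d}{du}\ip{D\varphi}{\psi}.
\end{equation}

\emph{Step 1.} Call a bounded sequence in $L^2(Q\times J)$ \emph{fading} if each of its Fourier coefficients in $x$ tends to zero in $L^2(J)$. A compact operator on $L^2(Q)$ maps a fading sequence to one that tends to zero in norm. A strongly convergent sequence of Hermitian operators on $L^2(Q)$, such as $A$ or $(I+A^2)^{-1}$, preserves fading sequences. We claim that $T_s\varphi_n$ is fading.

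Clearly $D\varphi_n$ is fading. Let $j_n=(I+A^2)\varphi_n'-iAD\varphi_n$, which is the third component of $g_n\nabla\varphi_n$. It tends weakly to zero, because $g_n$ is Hermitian and $g_nP_n\to g$ strongly. Hence, for fixed $m$, the functions
\[
 \zeta_n(u)=\int_0^u\eps_n\ip{j_n}{e^{im\cdot x}}\,du
\]
are bounded in $H^1(J)$ and tend to zero in $L^2(J)$. Testing with $\psi_n=\zeta_ne^{im\cdot x}$ gives $\int_J|\zeta_n'|^2\to0$, so $j_n$ is fading. Therefore $\varphi_n'=(I+A^2)^{-1}(j_n+iAD\varphi_n)$ is fading, and so is $T_s\varphi_n$.

\emph{Step 2.} We show that $\varphi_n(0)\to0$ in $H^{1/2}(Q)$. For $t=\pm1$ let $\Pi_t$ project onto the harmonics with $tm_1\ge m_*$, where the fixed number $m_*>0$ is so large that $tD\ge1$ on its range. On each side $\nu u>0$, $\nu=\pm1$, take $s=t\nu$ and solve in $\Pi_tX_n$ the initial value problem
\[
 (\Pi_tA\Pi_t-is)\psi_n'=iD\psi_n,\qquad \psi_n(0)=\Pi_t\varphi_n(0).
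\]
Its solution satisfies
\[
 \frac{d}{du}\ip{|D|\psi_n}{\psi_n}=2t\re\ip{D\psi_n}{\psi_n'}=-2\nu\|\psi_n'\|^2 .
\]
Thus $\|\psi_n'\|_\RR^2\le\ip{|D|\psi_n(0)}{\psi_n(0)}$, which is bounded by the trace theorem. Since $\|\psi_n\|\le\|D\psi_n\|\le C\|\psi_n'\|$, the sequence $\psi_n$ is bounded in $H^1$.

Moreover, $T_s\psi_n=-P_n\Gamma\psi_n'$ with $\Gamma=(I-\Pi_t)\dot a_1\Pi_t$. This operator has finite rank if $\dot a_1$ is a trigonometric polynomial, so it is compact for continuous $\dot a_1$. By Step 1, the integral of $\ip{T_s\varphi_n}{T_s\psi_n}=-\ip{\Gamma^*T_s\varphi_n}{\psi_n'}$ over either side tends to zero. The last term of~\eqref{CR} integrates to $s\nu\ip{D\varphi_n(0)}{\psi_n(0)}$, and $s\nu=t$ on both sides. Consequently
\[
 b_n(\varphi_n,\psi_n)=(\eps'+\eps'')\,\big\||D|^{1/2}\Pi_t\varphi_n(0)\big\|^2+o(1).
\]
As $\eps'+\eps''\ne0$, we obtain $\Pi_{\pm1}\varphi_n(0)\to0$ in $H^{1/2}$. The finitely many remaining harmonics of $\varphi_n(0)$ tend to zero by weak convergence.

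\emph{Step 3.} By Step 2, $\lambda_n=e^{-(1+|D|)|u|}\varphi_n(0)$ tends to zero in $H^1$. The function $\varphi_n-\lambda_n$ vanishes at $u=0$, so $\psi_n=\eps_n(\varphi_n-\lambda_n)$ is bounded in $H^1$. Testing with it gives $\int_J|\eps_n|^2\ip{g_n\nabla\varphi_n}{\nabla\varphi_n}\,du\to0$, as required.
\end{proof}

\begin{Lemma}\label{compact}
Let $F_n$ be $X_n^6$-valued and bounded in $L^2_{loc}(Q\times\RR)$, and suppose that $\LL_nF_n\to f$ in $L^2_{loc}$. Then a subsequence converges in $L^2_{loc}$ to a solution $F$ of $\LL F=f$.
\end{Lemma}

\begin{proof}
Pass to a subsequence with a weak limit $F=(E,H)$. Testing against trigonometric polynomials in $x$ shows that $\LL F=f$. Put $W_n=E_n-P_nE$. Locally, $W_n$ and $g_nW_n$ tend weakly to zero and $\nabla\times W_n$ is bounded. Let $J$ be as in Lemma~\ref{static} and let $\chi\in C_c^\infty(J)$ be real. We prove that $\chi W_n\to0$.

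Expand $\chi W_n$ in a Fourier series on $Q\times J$. On each harmonic $\nabla$ acts as $i\xi$ for some $\xi\in\RR^3$. If $w$ is the corresponding coefficient, define that of $\hat\varphi_n$ to be $\xi\cdot w/(i|\xi|^2)$ when $|\xi|\ge1$, and zero otherwise. For $|\xi|\ge1$ the coefficient of $\hat V_n=\chi W_n-\nabla\hat\varphi_n$ has modulus $|\xi\times w|/|\xi|$. Hence $\hat\varphi_n$ and $\hat V_n$ tend to zero weakly in $H^1$ and strongly in $L^2$. Take $\eta\in C_c^\infty(J)$ equal to one on the support of $\chi$, and set $\varphi_n=\eta\hat\varphi_n$. Then
\[
 \|\chi W_n-\nabla\varphi_n\|_J\to0 .
\]
Let $\psi_n$ be $X_n$-valued and bounded in $H^1$. It is precompact in $L^2$, so
\[
 b_n(\varphi_n,\psi_n)=\int_J\ip{\eps_ng_nE_n-\eps gE}{\nabla(\chi\psi_n)}\,du+o(1).
\]
Curls are orthogonal to compactly supported gradients. Testing the first halves of the equations for $F_n$ and $F$ with $\nabla(\chi\psi_n)$ and subtracting therefore shows that the integral tends to zero. Lemma~\ref{static} gives $\chi W_n\to0$, and a partition of unity gives $E_n\to E$ in $L^2_{loc}$. The same argument, with $\eps$ replaced by $1$, applies to $H_n$.
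\end{proof}

\subsection{Eigenvalues of the truncated system}\label{eigen}

We next show that $M_N$ has no spurious eigenvalues in any fixed horizontal strip, and that it supplies enough decaying modes. In Lemmas~\ref{resolvent} and~\ref{count}, $\eps$ is constant on the whole line and equal to $\eps^+$ or $\eps^-$, and we drop the superscripts from $\gamma_m$ and $U$.

The exact solutions in such a medium are easily listed in the original coordinates. Each Fourier coefficient in $x$ solves a system of ordinary differential equations in $z$ with a four-dimensional solution space. If $\gamma_m\ne0$, this space consists of two plane waves for each of the exponents $\pm\gamma_m$. If $\gamma_m=0$, all its elements are affine in $z$. Note that $z-u$ is bounded, so exponential weights in $z$ and $u$ are equivalent.

\begin{Lemma}\label{resolvent}
Let $Z\subset\mathbb C$ be a closed subset of a horizontal strip that contains none of the numbers $\pm\gamma_m$ of $\theta_0$. Eventually
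\[
 \|\Phi\|\le C\,\|e^{-i\rho u}\LL_N(e^{i\rho u}\Phi)\|\qquad(\rho\in Z,\ \Phi\in X_N^6).
\]
In particular, $M_N(\eps)$ has no eigenvalue in $Z$.
\end{Lemma}

\begin{proof}
Otherwise there are $F_n=e^{i\rho_nu}\Phi_n$ with $\rho_n\in Z$, $\|\Phi_n\|=1$ and $\LL_nF_n\to0$ locally. By Lemma~\ref{compact}, a subsequence converges strongly to a solution $F\neq0$ of $\LL F=0$. Along it $\re\rho_n$ is bounded, since otherwise the weak limit would vanish by the Riemann--Lebesgue lemma. Thus $F=e^{i\rho u}\Phi$ with $\rho\in Z$. In the original coordinates this solution is $e^{i\rho z}$ times a function of $x$. Hence $\rho=\pm\gamma_m$ for some $m$, a contradiction.
\end{proof}

Suppose that $\sigma_1,\sigma_2$ differ from all $\pm\im\gamma_m$, and let $w(u)=e^{\sigma_1u}$ for $u>0$ and $w(u)=e^{\sigma_2u}$ for $u<0$. Lemma~\ref{resolvent} on the line $\im\rho=\sigma_j$ and Plancherel's theorem give
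\[
 \|e^{\sigma_ju}F\|_\RR\le C\|e^{\sigma_ju}\LL_NF\|_\RR
\]
whenever the left side is finite. Apply this to $F$ multiplied by smooth cutoffs supported in $u\ge h$ and in $u\le0$, whose sum equals one outside $J_0=(-1,h+1)$. The commutators with $\LL_N$ are bounded and supported in $\overline{J_0}$. So, eventually, every $X_N^6$-valued $F$ with $wF\in L^2$ satisfies
\begin{equation}\label{tails}
 \|wF\|_\RR\le C\big(\|w\LL_NF\|_\RR+\|F\|_{J_0}\big).
\end{equation}
Each cutoff involves only one medium. Hence \eqref{tails} also holds for the layered permittivity, with $w=e^{\tau|u|}$.

\begin{Lemma}\label{count}
Eventually each of the half-planes $\im\rho>\tau$ and $\im\rho<-\tau$ contains at least $2|I_N|-2|U|$ eigenvalues of $M_N(\eps)$, counted with algebraic multiplicity.
\end{Lemma}

\begin{proof}
Take $\sigma_1<\sigma_2$ as above, and let $\mu$ be the number of pairs $(m,\pm)$ with $\sigma_1<\pm\im\gamma_m<\sigma_2$. The exact solutions with $wF\in L^2$ form a space of dimension $2\mu$. We claim that eventually at most $2\mu$ eigenvalues satisfy $\sigma_1<\im\rho<\sigma_2$. If not, then along a sequence there are $2\mu+1$ solutions of $\LL_nF=0$ with $wF\in L^2$ that are orthonormal on $Q\times J_0$. By~\eqref{tails} and Lemma~\ref{compact}, they converge along a subsequence to orthonormal exact solutions with $wF\in L^2$. This is impossible.

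Now consider the flux $\mathcal P(\Psi)=\re(\ip{E_1}{H_2}-\ip{E_2}{H_1})$, a Hermitian form of signature $(2|I_N|,2|I_N|)$. For solutions of $\LL_NF=0$,
\begin{equation}\label{flux}
 \frac{d\mathcal P}{du}=\re\big(\ip{\nabla\times E}{H}-\ip{E}{\nabla\times H}\big)=-k\,\im\eps\,\ip{g_NE}{E}.
\end{equation}
By Lemma~\ref{resolvent} there are no eigenvalues on the lines $\im\rho=\pm\tau$.

If $\eps$ is real, $M_N$ is self-adjoint for the nondegenerate form $\mathcal P$. Its spectrum, with multiplicities, is then symmetric about the real axis. At most $4|U|$ eigenvalues have $|\im\rho|<\tau$, and the result follows.

If $\im\eps>0$, no $\gamma_m$ is real, so eventually no eigenvalue is real. By~\eqref{flux}, $\mathcal P$ is positive definite on the solutions that decay as $u\to+\infty$, and negative definite on those that decay as $u\to-\infty$. Each open half-plane therefore contains exactly $2|I_N|$ eigenvalues. In each, at most $2|U|$ of them have $|\im\rho|<\tau$.
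\end{proof}

\begin{Remark}\label{classical}
Suppose that no $\gamma_m$ vanishes and that $\tau$ is smaller than every positive $\im\gamma_m$. Then eventually all eigenvalues with $|\im\rho|\le\tau$ are real, so (ii) keeps precisely the decaying modes. Indeed, for $\im\eps>0$ there are no such eigenvalues, by Lemma~\ref{resolvent}. For real $\eps$, an eigenvector with a non-real eigenvalue has zero flux. As in Lemma~\ref{resolvent}, a sequence of these would have as a limit a nonzero sum of plane waves with one real exponent $\rho\ne0$. The flux of that sum is $(\rho/k)\sum|p|^2\ne0$, a contradiction.
\end{Remark}

\subsection{Convergence of the method}\label{convergence}

We can now prove the main result. In its statement each matrix $b\in\mathcal B$ acts on the electric and magnetic parts of $Y$ separately.

\begin{Theorem}[Convergence for arbitrary depth]\label{main}
Let $a$ be Lipschitz, let $g_N$ be given by one of the rules~\eqref{rules}, and assume (H1) and (H2) at $\theta_0$, which may be a Wood anomaly. There are $N_0$, $C$ and a neighborhood of $\theta_0$ such that, for $N\ge N_0$ and $\theta$ in that neighborhood, the following hold.
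\begin{enumerate}
\item The matching equations (iii) form a square nonsingular system, and the diffraction problem has a unique solution.
\item The error satisfies
\begin{equation}\label{error}
 |c-c_N|+\|Y-Y_N\|_\tau\le C\sum_{b\in\mathcal B}\|(I-P_N)bY\|_\tau ,
\end{equation}
and so tends to zero as $N\to\infty$.
\item The error is $O(N^{-j})$ for every $j$ if $a\in C^\infty$. It is $O(e^{-\delta N})$ for some $\delta>0$ if $a$ is analytic. Both bounds are uniform in $\theta$.
\end{enumerate}
\end{Theorem}

\begin{proof}
\emph{Reformulation.} Fix $\chi\in C_c^\infty(\RR)$ equal to one on $J_0$. Define
\[
 \KK c=\LL(\chi R(c)),\quad f=\LL(\chi R^{inc}),\quad \KK_Nc=\LL_N(\chi P_NR(c)),\quad f_N=\LL_N(\chi P_NR^{inc}).
\]
In these four expressions the operators are applied separately on $u<0$ and $u>h$, without interface terms. They are thus square integrable functions with a fixed compact support. Plane waves solve~\eqref{L}, so $\KK c$ and $f$ contain only the terms in which $\chi$ is differentiated.

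Put $G_N=Y_N+\chi P_N(R^{inc}+R(c_N))$. Conditions (i)--(iii) are equivalent to
\begin{equation}\label{discrete}
 \LL_NG_N=\KK_Nc_N+f_N\quad\text{in distributions on }Q\times\RR,\qquad \|G_N\|_\tau<\infty .
\end{equation}
Indeed, the equation away from the interfaces is (i), the finiteness of the norm is then (ii), and the absence of interface terms is (iii). Likewise, with $G=Y+\chi(R^{inc}+R(c))$, the diffraction problem is equivalent to
\begin{equation}\label{exact}
 \LL G=\KK c+f,\qquad \|G\|_\tau<\infty .
\end{equation}
Here we use the list of solutions in Section~\ref{eigen}: above or below the grating, a solution with finite weighted norm is a series of outgoing waves of orders outside $U^\pm$.

\emph{Stability.} We claim that eventually
\begin{equation}\label{stability}
 \|G\|_\tau+|c|\le C\,\|\LL_NG-\KK_Nc\|_\tau
\end{equation}
for all $c$ and all $X_N^6$-valued $G$ with $\|G\|_\tau<\infty$. Otherwise there is a sequence with
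\[
 \|G_n\|_\tau+|c_n|=1,\qquad \|\LL_nG_n-\KK_nc_n\|_\tau\to0,\qquad c_n\to c .
\]
The waves~\eqref{planewave} depend continuously on $\theta$ and $p$, also where $\gamma_m^\pm=0$. Hence $\|\KK_nc_n-\KK c\|_\tau\to0$, by~\eqref{defect} and~\eqref{commute}. By Lemma~\ref{compact} we may assume that $G_n\to G$ in $L^2_{loc}$, where $\LL G=\KK c$ and $\|G\|_\tau\le1$. Now (H1) gives $G=0$ and $c=0$. Then \eqref{tails} yields $\|G_n\|_\tau\to0$, which contradicts the normalization.

\emph{Solvability.} There are $4|I_N|(\ell+1)$ matching equations. Each of the $\ell$ inner layers contributes $4|I_N|$ unknowns. By Lemma~\ref{count}, each outer medium contributes at least $2|I_N|$, counting its $2|U^\pm|$ plane-wave amplitudes. So there are at least as many unknowns as equations. The system is injective by~\eqref{stability}, and is therefore square and nonsingular.

For fixed $\theta$ near $\theta_0$, the solutions $(G_N,c_N)$ are bounded by~\eqref{stability}. Any weak limit point solves~\eqref{exact}, so the diffraction problem has a solution.

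\emph{Error bound.} Let $(G,c)$ be any solution of~\eqref{exact}. By~\eqref{commute},
\[
 \LL_NP_NG-\KK_Nc-f_N=-\tilde\Delta_N\big(G-\chi R^{inc}-\chi R(c)\big)=-\tilde\Delta_NY .
\]
Subtracting~\eqref{discrete} and applying~\eqref{stability}, we find
\[
 \|P_NG-G_N\|_\tau+|c-c_N|\le C\|\tilde\Delta_NY\|_\tau .
\]
Since $P_NY-Y_N=P_NG-G_N-\chi P_NR(c-c_N)$, the bound~\eqref{error} follows from~\eqref{defect}. Every exact solution is thus the limit of the discrete ones, which proves uniqueness.

\emph{Rates.} Apply~\eqref{stability} to $(P_NV,0)$ and let $N\to\infty$. This gives $\|V\|_\tau\le C\|\LL V\|_\tau$ whenever $\|V\|_\tau<\infty$. We now use the conjugation argument of Combes and Thomas~\cite{CT}. Let $\omega(t)=(1+\delta t)^j$ in the smooth case and $\omega(t)=e^{\delta t}$ in the analytic case. Let $\Omega$ be the bounded Fourier multiplier in $x$ with symbol $\omega(\min\{|m|,M\})$. For a matrix function $b$ with Fourier coefficients $\hat b_l$, the inequality $\omega(t+t')\le\omega(t)\omega(t')$ gives
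\begin{equation}\label{conj}
 \|\Omega b\Omega^{-1}-b\|\le\sum_l|\hat b_l|\,\big(\omega(|l|)-1\big).
\end{equation}
For $b=g$ and for $b\in\mathcal B$, the right side is independent of $M$ and tends to zero with $\delta$. The operator $\Omega$ commutes with $\nabla$ and $\eps$. For small fixed $\delta$ we therefore have
\[
 \|\Omega G\|_\tau\le C\|\LL\Omega G\|_\tau\le C\|\Omega(\KK c+f)\|_\tau+\tfrac12\|\Omega G\|_\tau .
\]
The function $\KK c+f$ is built from finitely many covariant plane waves with bounded amplitudes. These are smooth or analytic in $x$ together with $a$. So, for small $\delta$, $\|\Omega G\|_\tau$ is bounded independently of $M$ and $\theta$. The same then holds for $\Omega Y$ and, by~\eqref{conj}, for $\Omega bY$. Letting $M\to\infty$ gives $\|(I-P_N)bY\|_\tau\le C/\omega(N)$.
\end{proof}

The diffraction efficiencies are quadratic in $c$, so they converge at least at the same rates.

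\begin{Remark}
For $d=1$ and incidence in the plane $x_2=0$, some implementations truncate only the $E_2$ or $H_2$ component of each plane wave and compute the other field from it using $g_N$. This changes the trace of $H_1$ or $E_1$ by $O(\|\Delta_NR\|)$ in $L^2(Q)$, where $R$ is the wave in question. Such a change is the tangential trace of a compactly supported field whose norm and curl are of the same order. For all but finitely many harmonics one can take a multiple of $\nabla(\chi\, e^{im\cdot x-|m||u-u_*|})$, with $u_*$ the interface. Adding this field to $\chi P_NR$ perturbs $\KK_N$ and $f_N$ by the same order. Theorem~\ref{main} then holds with this quantity added to~\eqref{error}, and the rates are unchanged.
\end{Remark}

\section{Modal amplitudes and the Rayleigh hypothesis}\label{rayleigh}

Theorem~\ref{main} controls the sum $Y_N$ but not its individual terms. We now show that this distinction is essential. Fix $\theta=\theta_0$, and for $u>h$ write
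\[
 Y_N=\sum_j\Phi_{N,j}\,e^{i\rho_{N,j}(u-h)},\qquad S_N=\sum_j\|\Phi_{N,j}\| ,
\]
where the terms are eigenmodes. If generalized eigenvectors are needed, put $S_N=\infty$. Let $\gamma$ run over the distinct values of $\gamma_m^+$ with $m\notin U^+$. Let $\Phi^\gamma e^{i\gamma(u-h)}$ be the covariant form of the sum of the terms with exponent $\gamma$ in the Rayleigh series of the exact reflected field.

\begin{Theorem}[Growth of the modal amplitudes]\label{growth}
Under the hypotheses of Theorem~\ref{main},
\[
 \liminf_{N\to\infty}S_N\ge\sum_\gamma\|\Phi^\gamma\| .
\]
Thus $S_N\to\infty$ unless the Rayleigh series, grouped by exponent, converges absolutely in $L^2$ on the surface $u=h$.
\end{Theorem}

\begin{proof}
Suppose that $S_N\le S$ along a subsequence. Choose disjoint discs centered at the numbers $\gamma$, and let $\Theta_N^\gamma$ be the sum of those $\Phi_{N,j}$ for which $\rho_{N,j}$ lies in the disc around $\gamma$. Along a further subsequence each $\Theta_N^\gamma$ has a weak limit $\Theta^\gamma$, and $\sum_\gamma\|\Theta^\gamma\|\le S$.

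For any $T$, the modes with $\im\rho_{N,j}>T$ contribute at most $Se^{-T(u-h)}$ to $\|Y_N(u)\|$. By Lemma~\ref{resolvent}, the other exponents lie within $o(1)$ of a finite set of values $\gamma$. Since $Y_N\to Y$, it follows that $Y=\sum_\gamma\Theta^\gamma e^{i\gamma(u-h)}$ for $u>h$.

For large $u$, the Rayleigh series gives a second absolutely convergent expansion $Y=\sum_\gamma\Phi^\gamma e^{i\gamma(u-h)}$. The numbers $i\gamma$ are real and distinct, and they tend to $-\infty$. Comparing the two expansions term by term as $u\to\infty$ gives $\Theta^\gamma=\Phi^\gamma$.
\end{proof}

If $\sum_\gamma\|\Phi^\gamma\|$ is finite, the Rayleigh series converges throughout the grooves. Where the Rayleigh hypothesis fails, as in~\cite{PC,Millar}, the C method therefore converges only through cancellation among modes of unbounded total size.

\appendix
\section{Appendix: Absorbing and perfectly conducting gratings}\label{app}

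The following standard energy argument shows that (H1) holds for every grating with losses.

\begin{Lemma}
If the substrate or one of the coatings has $\im\eps>0$, then (H1) holds for all $k$ and $\alpha$.
\end{Lemma}

\begin{proof}
Consider a solution without an incident wave. In a lossless outer medium, the outward flux of each wave~\eqref{planewave} is a nonnegative multiple of $\re\gamma_m^\pm$, and distinct orders are orthogonal. In an absorbing substrate the flux tends to zero as $z\to-\infty$. Poynting's identity between two horizontal planes therefore gives $\int\im\eps\,|\mathbf E|^2\le0$. Hence $\mathbf E$ and $\mathbf H$ vanish in the absorbing medium.

On the union of that medium and an adjacent one, the field then solves Maxwell's equations with a single constant permittivity. It is analytic there, and so vanishes. Repeating this argument covers all the media.
\end{proof}

Theorems~\ref{main} and~\ref{growth} also hold when the substrate is a perfect conductor. In that case the fields are defined for $u>0$, the set $U^-$ is omitted, and the matching at $u=0$ is replaced by $E_1=E_2=0$. This condition is preserved by $P_N$ and $\Omega$. Two points in the proof need attention.

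First, for Lemma~\ref{compact} near $u=0$, let $S=\operatorname{diag}(1,1,-1)$ and extend the fields by
\[
 E(x,-u)=-SE(x,u),\qquad H(x,-u)=SH(x,u).
\]
The extensions satisfy the same equations across $u=0$, with $\eps$ even, with reflected right-hand sides, and with $g$ and $g_N$ replaced by $SgS$ and $Sg_NS$ for $u<0$. The permittivity has no jump at $u=0$. The proofs of Lemma~\ref{compact} and of the first case of Lemma~\ref{static} use only that $g_N$ is Hermitian, uniformly bounded and positive, and strongly convergent. They therefore apply unchanged.

Second, there are now $2|I_N|+4|I_N|\ell$ equations. By Lemma~\ref{count} there are again at least as many unknowns, and the rest of the argument is the same.

\end{document}
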